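# Sequential multicategories from one splitting identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisani proved that a symmetric multicategory is sequential if and only if it has a central monoid, or merely a central unital magma. He also showed that the sequential multicategories form a reflective and coreflective subcategory. We give a shorter proof, based on the identity $f(x,y)=f(x+0,0+y)=f(x,0)+f(0,y)$. It needs no derivation of associativity or commutativity, and it does not use the theorem that the Boardman–Vogt product is a closed symmetric monoidal structure. We also obtain a characterisation without symmetry, as asked for by Arkor, and recover Pisani's description of preadditive categories.

## 1. Introduction

For a category $C$, let $C_\blacktriangleright$ be the multicategory with the same objects whose arrows $A_1,\dots,A_n\to B$ are the lists $\langle f_1,\dots,f_n\rangle$ of morphisms $f_i:A_i\to B$. Substituting the lists $\langle g_{ij}\rangle_j$ into $\langle f_i\rangle_i$ gives $\langle f_ig_{ij}\rangle_{i,j}$, and permutations act by reordering. A multicategory isomorphic to some $C_\blacktriangleright$ is called *sequential*, or *cocartesian*.

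Write $M_-$ for the category of unary arrows of $M$. Let $T=1_\blacktriangleright$, which has one object and one arrow of each arity. The Boardman–Vogt tensor product and hom, recalled in Section 2, come with functors
$$\iota_M:M\to T\otimes M,\qquad \varepsilon_M:[T,M]\to M .$$
The main theorem of [P] is its Proposition 3.6, which we state together with its first two corollaries.

**Theorem A (Pisani).** *For a symmetric multicategory $M$, the following are equivalent.*

1. *$M$ is sequential.*
2. *$M\cong (M_-)_\blacktriangleright$.*
3. *$M$ has a central monoid.*
4. *$M$ has a central unital magma.*
5. *$\varepsilon_M$ is an isomorphism.*
6. *$\iota_M$ is an isomorphism.*

*If $M$ or $N$ is sequential, so are $M\otimes N$ and $[M,N]$. For every $M$, the functor $\iota_M$ is a reflection, and $\varepsilon_M$ a coreflection, into the full subcategory of sequential multicategories.*

### Previous proofs

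The simplest proof of the whole theorem known to me is Pisani's. It has three stages.

- The Eckmann–Hilton argument [EH] shows that a central unital magma is commutative and associative, and hence is a central monoid.
- The monoid is used to construct mutually inverse functors between $M$ and $(M_-)_\blacktriangleright$.
- The equivalences with (5) and (6) and the final assertions are obtained using the closed symmetric monoidal structure on the category of symmetric multicategories.

For monoidal categories the theorem goes back to Fox [F]. Melliès [M] and Egger weakened the hypotheses. The sharpest form is due to Arkor [A], who uses splittings of idempotents and also records Egger's result. These results do not treat general multicategories, and Arkor asks whether Pisani's characterisation can be generalised likewise, for instance by dropping symmetry [A, end of §1.1]. Lurie [Lu] proves the $\infty$-operadic counterpart of the reflection by much heavier methods.

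### What is new

Theorem A is not new. The proof simplifies Pisani's in two ways.

First, we pass directly from a unital magma to (2), by splitting off one input at a time (Lemma 1). This removes the first stage and one of the two functors in the second. Commutativity and associativity are simply visible in $C_\blacktriangleright$ afterwards.

Second, one directly proved uniqueness statement (Lemma 2) gives (5), (6) and both universal properties at once. We use only the definitions of $\otimes$ and $[-,-]$, and need neither the tensor–hom adjunction nor the associativity of $\otimes$.

Lemma 1 does not use symmetry, so it also answers that part of Arkor's question (Section 4). Section 5 derives the main application in [P], to preadditive categories. The separate results of [P] on exponentiability and representability are not treated here.

Several ingredients are borrowed. The splitting identity is the opening step of the Eckmann–Hilton argument. Its binary case, the comparison functor of Lemma 1 and the formulas for the monoids in Lemma 3 all occur in [P]. The use of variables follows Lambek [La]. No result from these sources is assumed.

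## 2. Definitions

We write an arrow as $f(x_1,\dots,x_n)$ or $f(\mathbf x)$. Composition is substitution, and permuting the inputs is permuting the variables. Until Section 5, each variable occurs exactly once on each side of an equation, so every equation is an equality of arrows in a symmetric multicategory. Multicategories and functors are symmetric unless stated otherwise.

**Hom and tensor** ([BV], [P]). The objects of $[M,N]$ are the functors $M\to N$. An arrow $\alpha:F_1,\dots,F_n\to F$ is a family $\alpha_A:F_1A,\dots,F_nA\to FA$ satisfying, for every $f:A_1,\dots,A_k\to A$, the *interchange law*
$$Ff\big(\alpha_{A_1}(\mathbf r_1),\dots,\alpha_{A_k}(\mathbf r_k)\big)=\alpha_A\big(F_1f(\mathbf c_1),\dots,F_nf(\mathbf c_n)\big).\tag{I}$$
Here the $\mathbf r_i$ are the rows and the $\mathbf c_j$ the columns of a $k\times n$ array of variables. Composition and permutations are pointwise.

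The objects of $M\otimes N$ are the pairs $(A,X)$ of objects. Its arrows are generated by symbols $f\otimes X$ and $A\otimes h$, for arrows $f$ of $M$ and $h$ of $N$. The relations say that each $-\otimes X$ and each $A\otimes -$ is a functor, and that (I) holds for $\alpha_A=A\otimes h$.

**Magmas and monoids.** A *unital magma* on an object $A$ consists of a nullary arrow $0$ into $A$ and an arrow $+:A,A\to A$ with $x+0=x=0+x$. An arrow whose inputs and output carry unital magmas is a *homomorphism* if
$$f(0,\dots,0)=0,\qquad f(x_1+y_1,\dots,x_n+y_n)=f(\mathbf x)+f(\mathbf y).$$
In particular, a nullary homomorphism equals $0$. Homomorphisms include the identities and are closed under composition and permutation.

A *monoid*, always commutative, is a functor $\mu:T\to M$. Write $\mu_k$ for its $k$-ary operation. Since parallel arrows of $T$ are equal, $(0,+)=(\mu_0,\mu_2)$ is a unital magma and $\mu_{k+1}(\mathbf x,y)=\mu_k(\mathbf x)+y$. So a monoid is determined by its magma. By induction on $k$, an arrow between monoids interchanges with all the $\mu_k$ exactly when it is a homomorphism.

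A *central* monoid or unital magma in $M$ is one on the object $\mathrm{id}_M$ of $[M,M]$. In other words, it is a choice of that structure on every object of $M$ making every arrow a homomorphism.

More generally, a *monoid on a functor* $F:M\to N$ is a choice, for each $A\in M$, of a monoid $\mu^A$ on $FA$ making every $Ff$ a homomorphism.

By the definitions, $[T,N]$ consists of the monoids in $N$ and their homomorphisms, and $\varepsilon_N$ forgets the monoids. Likewise, $T\otimes M$ is obtained from $M$ by adjoining a monoid on each object and requiring the arrows of $M$ to be homomorphisms, and $\iota_M$ is the canonical functor. Therefore, for any $F:M\to N$,
$$\{\text{lifts of }F\text{ along }\varepsilon_N\}\;\cong\;\{\text{monoids on }F\}\;\cong\;\{\text{extensions of }F\text{ along }\iota_M\}.\tag{D}$$

## 3. Proof of Theorem A

Let $f$ be a homomorphism with last variable $y$ and other variables $\mathbf x$. Since $f(\mathbf x,y)=f(\mathbf x+\mathbf 0,\,0+y)$, we have the *splitting identity*
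$$f(\mathbf x,y)=f(\mathbf x,0)+f(\mathbf 0,y).\tag{S}$$
The variables occur in the same order on both sides, so (S) makes sense without symmetry.

**Lemma 1.** *Let $M$ be a multicategory, not necessarily symmetric, with a unital magma on each object. Suppose that every nullary arrow is $0$ and that every arrow of arity at least $2$ satisfies (S). Then $M\cong(M_-)_\blacktriangleright$. If $M$ is symmetric, so is the isomorphism.*

*Proof.* Define the *components* of $f$ by $f_i(x)=f(0,\dots,x,\dots,0)$, with $x$ in place $i$. Let $\rho$ be the identity on objects, and put $\rho f=\langle f_1,\dots,f_n\rangle$. This preserves identities, and also permutations when $M$ has them.

In a composite $f(g_1,\dots,g_n)$, set every variable to $0$ except the $j$-th variable of $g_i$. Each other $g_k$ becomes nullary, hence $0$, and what remains is $f_i\circ(g_i)_j$. So $\rho$ is a functor.

It is bijective on hom-sets of arity $0$ and $1$. For $n\ge2$, consider the maps
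$$M(A_1,\dots,A_n;B)\;\rightleftarrows\;M(A_1,\dots,A_{n-1};B)\times M(A_n;B)$$
given by
$$f\mapsto\big(f(\mathbf x,0),\,f(\mathbf 0,y)\big),\qquad (g,h)\mapsto g(\mathbf x)+h(y).$$
One composite is the identity by (S). The other is the identity by the unit laws, since $g(\mathbf 0)=0=h(0)$. The components of $f$ are those of $f(\mathbf x,0)$ followed by $f(\mathbf 0,y)$. By induction, $\rho$ is bijective in every arity. ∎

**Lemma 2.** *If $M$ or $N$ has a central monoid $\mu$, then every functor $F:M\to N$ carries exactly one monoid.*

*Proof.* Two monoids $(0,+)$ and $(e,*)$ on one object are equal whenever $e$ and $*$ are homomorphisms for $(0,+)$. Indeed $e=0$, and then (S) gives
$$x*y=(x*0)+(0*y)=x+y .$$

If $\mu$ is central in $N$, then $A\mapsto\mu^{FA}$ is a monoid on $F$. For any monoid $\nu$ on $F$, the operations of $\nu^A$ are arrows of $N$, hence homomorphisms for $\mu^{FA}$. So $\nu^A=\mu^{FA}$.

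If $\mu$ is central in $M$, then $A\mapsto F\mu^A$ is a monoid on $F$. For any monoid $\nu$ on $F$, the operations of $F\mu^A$ are images under $F$, hence homomorphisms for $\nu^A$. So $\nu^A=F\mu^A$. ∎

**Lemma 3.** *If $M$ or $N$ has a central monoid $\mu$, then so do $M\otimes N$ and $[M,N]$.*

*Proof.* The presentation of $M\otimes N$ treats the two factors alike, so suppose that $\mu$ is in $M$. Give $(A,X)$ the monoid $\mu^A\otimes X$. The generators $f\otimes X$ are homomorphisms because $-\otimes X$ is a functor. The generators $A\otimes h$ are homomorphisms by (I). Hence all arrows are.

Give each object $F$ of $[M,N]$ the monoid of Lemma 2. Its operations are arrows of $[M,N]$ because each $Ff$ is a homomorphism. An arrow $\alpha$ of $[M,N]$ is a homomorphism when every $\alpha_A$ is one. If $\mu$ is in $N$, this holds by centrality. If $\mu$ is in $M$, it is (I) for $f=\mu^A_0$ and $f=\mu^A_2$. ∎

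*Proof of Theorem A.* The implications (2)⇒(1) and (3)⇒(4) are trivial, and (4)⇒(2) follows from (S) and Lemma 1.

(1)⇒(3). In $C_\blacktriangleright$, the lists $\mu^A_k=\langle 1_A,\dots,1_A\rangle$ form a monoid on $A$. Every $f=\langle f_1,\dots,f_n\rangle$ is a homomorphism: $f(\mathbf 0)$ is the empty list, and both $f(\mathbf x+\mathbf y)$ and $f(\mathbf x)+f(\mathbf y)$ have the entry $f_i$ at $x_i$ and at $y_i$.

(3)⇒(5) and (6). By Lemma 2 and (D), every functor into $M$ lifts uniquely along $\varepsilon_M$, and every functor out of $M$ extends uniquely along $\iota_M$. By the Yoneda lemma, $\varepsilon_M$ and $\iota_M$ are isomorphisms.

(5) or (6)⇒(3). Since $T$ is sequential, it has a central monoid. By Lemma 3, so do $[T,M]$ and $T\otimes M$.

The assertion about $M\otimes N$ and $[M,N]$ is now Lemma 3. In particular, $T\otimes M$ and $[T,M]$ are always sequential. Finally, let $L$ be sequential and $M$ arbitrary. By Lemma 2 and (D), every functor $M\to L$ extends uniquely along $\iota_M$, and every functor $L\to M$ lifts uniquely along $\varepsilon_M$. These are the two universal properties. ∎

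## 4. Dropping symmetry

**Corollary B.** *A multicategory, not necessarily symmetric, is sequential if and only if its objects can be given unital magmas such that*

- *every unary arrow $g$ satisfies $g(0)=0$, and*
- *every arrow of arity at least $2$ satisfies (S).*

*Proof.* Both conditions hold in $C_\blacktriangleright$, which has a central monoid. Conversely, let $c$ be a nullary arrow. The first condition, applied to $g(x)=x+c$, gives $c=0+c=0$. So Lemma 1 applies. ∎

This contains Egger's criterion for a monoidal category to be cocartesian, as recorded in [A]. That criterion assumes a unital magma on each object such that every morphism is a homomorphism and the universal arrows $u:A,B\to A\otimes B$ satisfy (S). Nullary arrows are then $0$, as above. Every arrow of arity at least $2$ has the form $g(u(v(\mathbf x),y))$ with $g$ unary, and so satisfies (S) too.

Arkor also allows non-associative tensor products. These do not in general define multicategories, and Corollary B does not address them.

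## 5. Preadditive categories

In a *cartesian* multicategory, variables may also be repeated or omitted. Precisely, given $f:A_1,\dots,A_n\to B$, objects $B_1,\dots,B_m$, and a map $\sigma:\{1,\dots,n\}\to\{1,\dots,m\}$ with $A_i=B_{\sigma i}$, there is an arrow $\sigma f:B_1,\dots,B_m\to B$, written $f(y_{\sigma1},\dots,y_{\sigma n})$. This extends the action of permutations and obeys the rules of substitution:
$$\begin{gathered}1f=f,\qquad \tau(\sigma f)=(\tau\sigma)f,\\ f(\sigma_1g_1,\dots,\sigma_ng_n)=(\sigma_1\sqcup\dots\sqcup\sigma_n)\big(f(g_1,\dots,g_n)\big),\\ (\sigma f)(g_1,\dots,g_m)=\sigma'\big(f(g_{\sigma1},\dots,g_{\sigma n})\big).\end{gathered}$$
Here $\sigma'$ maps the $i$-th block of inputs identically onto block $\sigma i$. A *cartesian functor* preserves these actions.

As in [P], *preadditive* means enriched in commutative monoids, and $\mathrm{cMon}(N)=[T,N]_-$. The following is [P, Corollary 4.19], together with the equivalence on which it rests.

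**Theorem C (Pisani).**

*(a) The construction $C\mapsto C_\blacktriangleright$ gives an equivalence from preadditive categories and additive functors to sequential cartesian multicategories and cartesian functors.*

*(b) For cartesian $N$, the functor $\varepsilon_N:[T,N]\to N$ is a coreflection into sequential cartesian multicategories.*

*(c) Up to isomorphism, the preadditive categories are exactly the categories $\mathrm{cMon}(N)$ with $N$ cartesian.*

*Proof.* (a) Suppose that $C_\blacktriangleright$ has a cartesian structure. Using its central monoid, put $(f+g)(x)=f(x)+g(x)$ and $0(x)=0$. This makes each $C(A,B)$ a commutative monoid. Precomposition is additive by substitution, and postcomposition is additive because every arrow is a homomorphism.

The list $\langle f_1,\dots,f_n\rangle$ is the arrow $\sum_i f_i(x_i)$, and $\sigma$ sends it to $\sum_i f_i(y_{\sigma i})$. Taking components gives
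$$(\sigma f)_j=\sum_{\sigma i=j}f_i.\tag{$*$}$$
So the enrichment determines the cartesian structure.

Conversely, given an enrichment, define $\sigma f$ by $(*)$. Regard lists as row matrices. Then $f(g_1,\dots,g_n)=f\cdot\operatorname{diag}(g_i)$ and $\sigma f=fP_\sigma$, where $P_\sigma$ has identities in the positions $(i,\sigma i)$ and zeros elsewhere. The four axioms follow from associativity of matrix multiplication and the identities
$$\begin{gathered}P_1=1,\qquad P_\sigma P_\tau=P_{\tau\sigma},\\ \operatorname{diag}(g_iP_{\sigma_i})=\operatorname{diag}(g_i)\,P_{\sigma_1\sqcup\dots\sqcup\sigma_n},\qquad P_\sigma\operatorname{diag}(g_j)=\operatorname{diag}(g_{\sigma i})\,P_{\sigma'}.\end{gathered}$$
In the last identity, row $i$ of either side is $g_{\sigma i}$ placed in block $\sigma i$. Taking $m=1$ and $n=0,2$ in $(*)$ recovers the enrichment. Thus cartesian structures on $C_\blacktriangleright$ correspond bijectively to enrichments of $C$.

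A functor $C_\blacktriangleright\to D_\blacktriangleright$ preserves empty lists, hence components, and so equals $F_\blacktriangleright$ for a unique $F:C\to D$. By $(*)$, it is cartesian exactly when $F$ is additive.

(b) If $f$ is a homomorphism, so is $\sigma f$: substitute $x_{\sigma i}$ and $y_{\sigma i}$ for $x_i$ and $y_i$ in the defining equations. So $[T,N]$ inherits a cartesian structure, which $\varepsilon_N$ preserves. Since $\varepsilon_N$ is faithful, a functor $G$ from a cartesian multicategory to $[T,N]$ is cartesian exactly when $\varepsilon_NG$ is. Hence the coreflection of Theorem A restricts to cartesian multicategories and functors.

(c) By (a) and (b), $\mathrm{cMon}(N)$ is preadditive. If $C$ is preadditive, then $C_\blacktriangleright$ is cartesian, and $\varepsilon_{C_\blacktriangleright}$ is a cartesian isomorphism by Theorem A. So $\mathrm{cMon}(C_\blacktriangleright)\cong C$ as preadditive categories. ∎
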